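\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\e}{\varepsilon}

\title{The Baldwin--Lachlan theorem holds for metric structures
with a strongly minimal set over the prime model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Baldwin and Lachlan \cite{BL} proved that a countable
$\aleph_1$-categorical theory has either one or $\aleph_0$
countable models, and Baldwin \cite{Ba} proved that its Morley
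rank is finite. Ben Yaacov \cite{BY05} and Shelah and Usvyatsov
\cite{SU} extended Morley's categoricity theorem to metric
structures, and Hanson \cite{Ha} developed strongly minimal sets
in that setting. We show that such sets suffice to recover the two
classical theorems.

Throughout, $T$ is a complete continuous theory in a countable
language, with noncompact models. We assume that $T$ is {\em
inseparably categorical}: it has just one model of each
uncountable density character. Elements and definable sets may lie
in any metric imaginary sort. In particular, a countable tuple
counts as a single element.

\begin{definition}
\begin{enumerate}
\item A set $D_c$ definable over $c$ is {\em strongly minimal} if
over each set $B$ containing $c$ it has exactly one nonalgebraic
complete type. We call this the {\em generic} type over $B$.
\item Algebraic closure over $c$ is a pregeometry on such a set
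\cite{Ha}. If $M$ is a model containing $c$, a {\em basis of $M$
over $c$} is a basis of $D_c(M)$, and $\dim_c M$ is its
cardinality.
\end{enumerate}
\end{definition}

Hanson \cite[Proposition 5.59]{Ha} showed that if a strongly
minimal set is definable over the prime model, then $T$ has at
most $\aleph_0$ separable models. The remaining problem is to rule
out a finite number greater than one, without restricting the
parameter $c$. This cannot be done on general grounds. Ben Yaacov
and Usvyatsov \cite{BU07} give an $\omega$-stable theory with
exactly two separable models, and their version of Lachlan's
theorem assumes that there are enough uniformly $d$-finite tuples.
Nor can one simply pass to a discrete sort, since a strongly
minimal set need not interpret any infinite discrete structure
\cite{HaT}. The classical proof suggests the following.

\begin{conjecture}[naive]\label{naive}
If $\tp(c)$ is isolated and $c,c'\in M$ realize it, then
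$\dim_cM=\dim_{c'}M$.
\end{conjecture}

A definable set in continuous logic may depend on countably many
parameters, and for such parameters the conjecture fails in the
simplest theory.

\begin{lemma}\label{example}
There are $T$, $D_c$ and a separable model $M$ such that $\tp(c)$
is isolated and, for each $k\leq\omega$, the realizations $c'$
with $\dim_{c'}M=k$ are dense among its realizations in $M$.
\end{lemma}

Proof. Let $M$ be a countably infinite set with the discrete
metric, let $D_c$ be the universe, and let $c$ be an
$\omega$-sequence of distinct elements. Any finite initial segment
of a realization of $\tp(c)$ extends to a realization which misses
exactly $k$ points of $M$. \done{example}

In this example $c$ is superfluous, but in general no finite part
of $c$ need define the set. The example is separably categorical,
and we shall prove that this is the only obstruction to
Conjecture~\ref{naive} which matters for counting models.

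\begin{theorem}\label{count}
Suppose that a strongly minimal set is definable over the prime
model of $T$. Then $T$ has exactly one or exactly $\aleph_0$
separable models. In the second case they form, up to isomorphism,
a chain $M_0\prec M_1\prec\dots\prec M_\omega$ of pairwise
nonisomorphic models, with no model strictly between $M_n$ and
$M_{n+1}$. For $n<\omega$, every elementary map between subsets of
$M_n$ extends to an automorphism.
\end{theorem}

In continuous logic there is a Morley rank for each $\e>0$
\cite{BY05,BY08}; we recall it in Section~\ref{ranks}. A strongly
minimal set has finite rank for every $\e$.

\begin{theorem}\label{rank}
Suppose that some noncompact set, definable over any parameters,
has finite $\e$-Morley rank for every $\e>0$. Then every sort of
$T$ has finite $\e$-Morley rank for every $\e>0$.
\end{theorem}

Some inseparably categorical theories, such as Hilbert space,
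interpret no strongly minimal set \cite{Ha}. We do not decide
whether the conclusions of these theorems hold without their
hypotheses.

The proof of Theorem~\ref{count} occupies the first two sections.
In Section~\ref{local} we show that, unless $T$ is separably
categorical, the parameter can be chosen so that a small change in
it leaves every dimension unchanged. In Section~\ref{global} we
use this to compare arbitrary parameters. Section~\ref{ranks}
proves Theorem~\ref{rank} and needs only Facts~\ref{general}
and~\ref{categorical}.

\section{Moving the parameter}\label{local}

We work in a monster model, and all models are elementary
submodels of it. Formulas are definable predicates. Each sort has
diameter at most $1$. Finite products carry the maximum metric and
countable products carry $\sup_i2^{-i}d(x_i,y_i)$. Topological
terms applied to a type space refer to the logic topology. We
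write $\partial(p,q)$ for the least distance between realizations
of $p$ and $q$. A type is {\em isolated} if every $\partial$-ball
around it is a neighborhood of it. The next fact collects standard
material; see \cite{BBHU,BU07}.

\begin{fact}\label{general}
\begin{enumerate}
\item The metric $\partial$ is lower semicontinuous. The maps
$S_{xy}(A)\to S_x(A)$ are continuous and open.
\item The zero set $X$ of a formula $\theta\geq 0$ is definable if
and only if $d(a,X)$ tends to $0$ with $\theta(a)$. If $X$ is
definable over a model $M$ and $a\in M$, then $d(a,X(M))=d(a,X)$.
\item A type is isolated if and only if its set of realizations is
definable. Algebraic types are isolated, and so are
$\partial$-limits of isolated types.
\item If $\tp(b)$ and $\tp(a/b)$ are isolated, so is $\tp(ab)$.
The type of a countable tuple is isolated if and only if the types
of its finite subtuples are.
\item Any two separable atomic models are isomorphic.
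\end{enumerate}
\end{fact}

In contrast to the discrete case, $\tp(ab)$ may be isolated while
$\tp(a/b)$ is not. We never use that implication.

\begin{fact}\label{categorical}
\begin{enumerate}
\item $T$ is $\omega$-stable. Over each separable set $A$ there is
a prime model, which is separable and atomic over $A$ \cite{BY05}.
\item If $M\prec N$, $M\neq N$, and $X$ is a noncompact set in any
sort which is definable over $M$, then $X(N)\neq X(M)$
\cite{Ha}; see also \cite{No}.
\end{enumerate}
\end{fact}

We also use the basic properties of independence and canonical
bases in stable theories \cite{BU10}.

For this section and the next, fix a strongly minimal set $D_c$
with $c$ in the prime model. Thus $\pi=\tp(c)$ is isolated, and
every model realizes it. Let $\Delta(x,y)$ be a formula with
$\Delta(x,c)=d(x,D_c)$. Then $\Delta(x,c')$ defines a strongly
minimal set $D_{c'}$ for every $c'\models\pi$. A sequence from
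$D_c$ is {\em independent over} $B\ni c$ if each term is generic
over $B$ and the earlier terms. Its type over $B$ depends only on
its length.

\begin{lemma}\label{minimal}
Let $M$ be separable and let $I$ be a basis of $M$ over $c$. Then
$I$ is countable, and no proper elementary submodel of $M$
contains $cI$. Moreover $M$ is prime and atomic over every $A$
with $cI\subseteq A\subseteq M$.
\end{lemma}

Proof. Distinct members of $I$ are at a fixed positive distance,
so $I$ is countable. If $cI\subseteq K\prec M$, then
$D_c(M)\subseteq\acl(cI)\subseteq K$, so $K=M$ by
Fact~\ref{categorical}. Apply this to a copy in $M$ of the prime
model over $A$. \done{minimal}

Let $\sigma_n=\tp(c,x_1,\dots,x_n)$, where the $x_i\in D_c$ are
independent over $c$. Suppose that every $\sigma_n$ is isolated.
By Lemma~\ref{minimal} each separable model is then atomic over a
tuple whose type is isolated. So it is atomic, and $T$ is
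separably categorical.

Otherwise, take the least $n$ such that $\sigma_{n+1}$ is not
isolated, and replace $c$ by a realization of $\sigma_n$. {\em For
the rest of Sections~\ref{local} and~\ref{global} we therefore
assume that $\pi$ is isolated and $\sigma_1$ is not.}

\begin{notation}\label{eta}
\begin{enumerate}
\item Fix $\eta>0$ such that every isolated type is at distance at
least $\eta$ from $\sigma_1$.
\item Let $E_n$ be the set of tuples $(c,x_1,\dots,x_n)$ such that
$c\models\pi$ and each $x_i\in D_c$.
\end{enumerate}
\end{notation}

The set $E_n$ is definable. Indeed, suppose that $y$ is near a
realization $c$ of $\pi$ and that each $\Delta(x_i,y)$ is small.
By uniform continuity each $\Delta(x_i,c)$ is small, so
$(y,\bar x)$ is near a point of $E_n$.

If $(c,x)\in E_1$, then either $x\in\acl(c)$, in which case
$\tp(cx)$ is isolated, or $\tp(cx)=\sigma_1$. So for $(c,x)$ and
$(c',x')$ in $E_1$,
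\begin{equation}\label{gap}
d(cx,c'x')<\eta\quad\Longrightarrow\quad
\bigl(x\in\acl(c)\iff x'\in\acl(c')\bigr).
\end{equation}

\begin{lemma}\label{limit}
Let $c\models\pi$. There are $z_k\in D_c\cap\acl(c)$ such that,
for every $B\ni c$, the types $\tp(z_k/B)$ converge to the generic
type over $B$. That generic type is not isolated.
\end{lemma}

Proof. Suppose that the generic type over $c$ were not a limit of
the other types over $c$ in $D_c$. Since $D_c$ is definable, it
would be isolated, and then $\sigma_1$ would be isolated. As
$S(c)$ is metrizable, we may thus choose the $z_k$ for
$B=\{c\}$.

For general $B$, let $r$ be a cluster point of the sequence
$\tp(z_k/B)$. Its realizations lie in $D_c\setminus\acl(c)$. If
$r$ were isolated, some $z_k$ would be at distance less than
$\eta$ from one of them, contrary to (\ref{gap}). Hence $r$ is not
isolated. So it is not algebraic, and it is the generic type. A
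sequence in a compact space with only one cluster point converges.
\done{limit}

It follows that if $I$ is countable and independent over $c$, then
$I$ is a basis of the prime model over $cI$.

The next lemma is the main point. The same $\eta$ serves for
tuples of every length.

\begin{lemma}\label{rigid}
Let $(c,\bar x)$ and $(c',\bar x')$ be members of $E_n$ at
distance less than $\eta$. If $\bar x$ is independent over $c$,
then $\bar x'$ is independent over $c'$.
\end{lemma}

Proof. We use induction on $n$; there is nothing to prove for
$n=0$. Write the two tuples as $(u,x_n)$ and $(u',x'_n)$, with
$u,u'\in E_{n-1}$. By induction $u'\models\sigma_{n-1}$. Suppose
for a contradiction that $x'_n\in\acl(u')$. By (\ref{gap}),
$x'_n\notin\acl(c')$.

Take $z_k\in D_c\cap\acl(c)$ from Lemma~\ref{limit}, so that
$\tp(uz_k)\to\tp(ux_n)$. Projections between type spaces over
$\emptyset$ are open maps of metrizable spaces. So there are
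$u_k,w_k$ with
$$\tp(u,z_k,u_k,w_k)\longrightarrow\tp(u,x_n,u',x'_n).$$
Since $E_n$ is definable, the distance from $(u_k,w_k)$ to $E_n$
tends to $0$. We may therefore assume that $(u_k,w_k)\in E_n$
without changing the limit. After discarding finitely many terms,
we also have $d(uz_k,u_kw_k)<\eta$.

Let $c_k$ be the first coordinate of $u_k$. The induction
hypothesis gives $u_k\models\sigma_{n-1}$, and (\ref{gap}) gives
$w_k\in\acl(c_k)$. Choose $w'_k$ with $u'w'_k\equiv u_kw_k$. Then
$w'_k\in D_{c'}\cap\acl(c')$ and $\tp(w'_k/u')\to\tp(x'_n/u')$.
The limit is algebraic, hence isolated. So some $w'_k$ is at
distance less than $\eta$ from a conjugate of $x'_n$ over $u'$.
That conjugate lies in $D_{c'}\setminus\acl(c')$, contrary to
(\ref{gap}). \done{rigid}

Choose $\delta$ with $0<\delta\leq\eta$ such that $d(y,y')<\delta$
implies $|\Delta(x,y)-\Delta(x,y')|<\eta$ for all $x$.

\begin{lemma}\label{constant}
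If $M$ is separable, $c,c'\in M$ realize $\pi$, and
$d(c,c')<\delta$, then $\dim_cM=\dim_{c'}M$.
\end{lemma}

Proof. Each $x\in D_c(M)$ is at distance less than $\eta$ from
some $x'\in D_{c'}(M)$. By Lemma~\ref{rigid}, $\dim_cM\geq n$
implies $\dim_{c'}M\geq n$ for each finite $n$. The converse is
symmetric. \done{constant}

\section{The dimension of a model}\label{global}

We now show that $\dim_cM$ does not depend on the realization $c$
of $\pi$. As in the classical proof (see \cite{BL} and
\cite[Chapter 6]{TZ}), we study the difference of two dimensions.
There is a new difficulty. Two realizations of $\pi$ are infinite
tuples, so they need not lie together in any model of finite
dimension. We get around this by approximation.

\begin{lemma}\label{chain}
Let $K\prec N$ be separable and let $c\in K$ realize $\pi$. Let
$I$ be a basis of $K$ over $c$, and extend it by
$\langle x_j:j<\kappa\rangle$, where $\kappa\leq\omega$, to a basis
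of $N$.
\begin{enumerate}
\item The $x_j$ are independent over $K$.
\item There is a chain $K=K_0\prec K_1\prec\cdots$ of submodels of
$N$, indexed by the finite $j\leq\kappa$, such that
$I\cup\{x_i:i<j\}$ is a basis of $K_j$ and $\bigcup_jK_j$ is dense
in $N$.
\item If $\dim_cN$ is finite, then $\dim_cN-\dim_cK$ is the
greatest length of a strictly increasing chain of models from $K$
to $N$.
\end{enumerate}
\end{lemma}

Proof. Let $\bar y$ be a finite tuple from $D_c$. Every open
condition in $\tp(\bar y/K)$ is satisfied in $K$, and hence in
$D_c(K)$ because $D_c$ is definable. So $\bar y$ is independent
from $K$ over $cD_c(K)$. Consequently any algebraic dependence
among the terms of $\bar y$ over $K$ already holds over $cD_c(K)$.
This gives 1).

For 2), let $K_{j+1}\prec N$ be prime over $K_jx_j$. A point of
$D_c(K_{j+1})$ has an isolated type over $K_jx_j$, so by
Lemma~\ref{limit} it is algebraic over $K_jx_j$. By the first
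paragraph it is algebraic over $cD_c(K_j)x_j$. Thus $K_{j+1}$ has
the stated basis. The closure of the union is a model containing a
basis of $N$, so it equals $N$.

For 3), the chain in 2) has the stated length. No chain is longer,
since by Lemma~\ref{minimal} each proper step raises the
dimension. \done{chain}

\begin{lemma}\label{amalgam}
Let $M$ and $K$ be separable models, and let $c\in M$ and $e\in K$
realize $\pi$. Suppose that $\dim_cM$ and $\dim_eK$ are finite.
For every $a\in K$ and $\gamma>0$ there are a separable $N\succ M$
with $\dim_cN$ finite and an elementary embedding $f:K\to N$ with
$d(f(a),a)<\gamma$.
\end{lemma}

Proof. Let $u\in E_n$ consist of $e$ followed by a basis of $K$
over $e$. By Lemma~\ref{minimal}, $\tp(a/u)$ is isolated. Let
$\Phi(z,u)$ be a formula giving the distance from $z$ to its set
of realizations.

Take a separable model containing both $M$ and $K$. By
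Lemma~\ref{chain} it is the closure of the union of a chain
$\langle N_j:j<\omega\rangle$, possibly eventually constant, with
$N_0=M$ and each $\dim_cN_j$ finite. Choose $u_j,a_j\in N_j$ with
$u_j\to u$ and $a_j\to a$. Since $E_n$ is definable, we may take
$u_j\in E_n$. By Lemma~\ref{rigid}, $u_j\equiv u$ for all large
$j$.

Now $\Phi(a_j,u_j)\to\Phi(a,u)=0$. So for large $j$ there are
$a'_j\in N_j$ with $u_ja'_j\equiv ua$ and $a'_j\to a$. Fix such a
$j$ with $d(a'_j,a)<\gamma$. As $K$ is prime over $ua$, the map
$ua\mapsto u_ja'_j$ extends to an elementary embedding of $K$ in
$N_j$. \done{amalgam}

\begin{lemma}\label{invariant}
If $M$ is separable and $c,c'\in M$ realize $\pi$, then
$\dim_cM=\dim_{c'}M$.
\end{lemma}

Proof. We establish three claims.

\begin{claim}\label{finite}
If $\dim_cM$ is finite, so is $\dim_{c'}M$.
\end{claim}

Proof. The prime model $M'$ over $c'$ has $\dim_{c'}M'=0$. By
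Lemma~\ref{amalgam} there are $N\succ M'$ with $\dim_{c'}N$ finite
and an elementary $f:M\to N$ with $d(f(c'),c')<\delta$. By
Lemma~\ref{constant},
$$\dim_{c'}M=\dim_{f(c')}f(M)\leq\dim_{f(c')}N=\dim_{c'}N<\omega.$$
\done{finite}

So we may call a separable model {\em finite-dimensional} without
naming the parameter. For realizations $c,c'$ of $\pi$ in such a
model put
$$\chi_M(c,c')=\dim_cM-\dim_{c'}M.$$
By Lemma~\ref{chain}(3), this number does not change when $M$ is
replaced by a finite-dimensional elementary extension.

\begin{claim}\label{cocycle}
There is an integer-valued function $\chi$, defined on all pairs
of realizations of $\pi$ and extending every $\chi_M$, such that:
\begin{enumerate}
\item $\chi$ is invariant under automorphisms;
\item $\chi(c,c')+\chi(c',c'')=\chi(c,c'')$;
\item $\chi(c,c')=0$ whenever $d(c,c')<\delta$.
\end{enumerate}
\end{claim}

Proof. Let $M$ and $K$ be finite-dimensional. Let $c,c'\in M$ and
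$e,e'\in K$ realize $\pi$, with $d(cc',ee')<\delta$. Apply
Lemma~\ref{amalgam} to $a=ee'$, with $\gamma$ so small that
$d(cc',f(ee'))<\delta$. Using Lemma~\ref{constant} in $N$, we get
\begin{equation}\label{agree}
\chi_M(c,c')=\chi_N(c,c')=\chi_N(f(e),f(e'))=\chi_K(e,e').
\end{equation}

Next, any finite tuple of realizations of $\pi$ is a limit of
tuples of realizations of $\pi$, each lying in a
finite-dimensional model. To see this, put the tuple in a
separable model $N$. Apply Lemma~\ref{chain} to $N$ and a submodel
prime over the first term of the tuple, and use the definability
of the set of realizations of $\pi$.

Define $\chi(c,c')$ to be $\chi_K(e,e')$, where $K$ is any
finite-dimensional model and $e,e'\in K$ are any realizations of
$\pi$ with $d(cc',ee')<\delta/2$. By (\ref{agree}) the choice does
not matter, and 1) follows. For 2), approximate all of $c,c',c''$
in one finite-dimensional model. For 3), take the approximations
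so close that $d(e,e')<\delta$, and apply Lemma~\ref{constant}.
\done{cocycle}

\begin{claim}\label{zero}
The function $\chi$ is identically zero.
\end{claim}

Proof. Suppose first that $c$ and $c'$ have the same type over
$\acl(\emptyset)$. Choose $e\models\pi$ independent from $cc'$.
Stationarity gives $ce\equiv c'e$, so
$\chi(c,c')=\chi(c,e)-\chi(c',e)=0$. Together with 2) and 3), this
shows that $\chi(c,c')=0$ whenever the types of $c$ and $c'$ over
$\acl(\emptyset)$ are at distance less than $\delta$.

Let $\Sigma$ be the compact space of extensions of $\pi$ to
$\acl(\emptyset)$. By $\omega$-stability it is covered by
countably many closed balls of radius $\delta/3$, and these are
closed in the logic topology. By the Baire category theorem, some
nonempty open $O\subseteq\Sigma$ has diameter less than $\delta$.
Automorphisms act transitively on $\Sigma$ by isometric
homeomorphisms, so finitely many translates of $O$ cover $\Sigma$.
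Hence, for fixed $c$, the function $\chi(c,\cdot)$ takes only
finitely many values.

Given $c'$, let $g$ be an automorphism with $g(c)=c'$. By 1) and
2), $\chi(c,g^i(c))=i\,\chi(c,c')$ for every $i<\omega$. So
$\chi(c,c')=0$. \done{zero}

By Claim~\ref{finite}, $\dim_cM$ and $\dim_{c'}M$ are both
$\omega$ or both finite. In the second case they agree by
Claim~\ref{zero}. \done{invariant}

Proof of Theorem~\ref{count}. We saw that $T$ is separably
categorical unless our standing assumption holds. Under that
assumption, let $M_\omega$ be prime over $c$ and a countably
infinite independent subset of $D_c$. Let $M_0\prec M_\omega$ be
prime over $c$. Lemma~\ref{chain} supplies the chain, with
$\dim_cM_n=n$ and no model strictly between consecutive terms. By
Lemma~\ref{invariant} the terms are pairwise nonisomorphic.

Two separable models of the same dimension are isomorphic. Indeed,
the map which matches their parameters and their bases is
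elementary, and by Lemma~\ref{minimal} it extends to an embedding
which is onto. So every separable model is isomorphic to a term of
the chain.

Finally, let $M=M_n$ with $n$ finite, and let $h$ be an elementary
map from $A\subseteq M$ into $M$. Choose $K\prec M$ prime over
$A$, and extend $h$ to an isomorphism of $K$ with some
$K'\prec M$. Let $e\in K$ realize $\pi$ and let $I$ be a basis of
$K$ over $e$. Extend $I$ by $\bar x$ to a basis of $M$ over $e$,
and extend $h(I)$ by $\bar x'$ to a basis of $M$ over $h(e)$. By
Lemma~\ref{invariant}, both $\bar x$ and $\bar x'$ have length
$n-|I|$. By Lemma~\ref{chain}(1) they are independent over $K$ and
$K'$ respectively. So $h$ remains elementary when we send $\bar x$
to $\bar x'$. By Lemma~\ref{minimal} it extends to an elementary
embedding of $M$ in itself, and this embedding is onto.
\done{count}

\section{Finiteness of rank}\label{ranks}

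We drop the assumptions made in Sections~\ref{local}
and~\ref{global}. To prove Theorem~\ref{rank} we analyze each
element in terms of the given definable set, using canonical bases
as in Hrushovski's work on unidimensional theories \cite{Hr}. The
analysis may be infinite, and each step changes the scale $\e$. So
we need a notion of finite rank which survives both. We begin with
two topological estimates.

\begin{definition}
Let $K$ be a compact Hausdorff space with a pseudometric
$\partial$, and let $\e>0$. Put $K^{(0)}=K$, and obtain
$K^{(j+1)}$ from $K^{(j)}$ by removing all relatively open subsets
of diameter at most $\e$. Let $h_\e(K)$ be the least $n<\omega$
with $K^{(n)}=\emptyset$, or $\infty$ if there is none.
\end{definition}

These derivatives are monotone in $K$. They are also local: if $F$
is a closed neighborhood of $z$ in $K$, then $z\in K^{(n)}$ if and
only if $z\in F^{(n)}$. A definable set has {\em finite
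$\e$-Morley rank} if $h_\e$ is finite on its space of global
types.

\begin{lemma}\label{transfer}
Let $K$ and $L$ be as in the definition. Let $R\subseteq K\times L$
be closed and project onto $K$. Suppose that
$\partial(z,z')\leq\partial(w,w')+2\e$ whenever $R(z,w)$ and
$R(z',w')$. Then $h_{6\e}(K)\leq h_\e(L)$.
\end{lemma}

Proof. Take derivatives of $K$ at scale $6\e$ and of $L$ at scale
$\e$. We show by induction that
$K^{(j)}\subseteq R^{-1}(L^{(j)})$. Suppose that $z\in K^{(j)}$ is
related to no point of $L^{(j+1)}$. Each $w\in R(z)\cap L^{(j)}$
has a relatively open neighborhood in $L^{(j)}$ of diameter at
most $\e$. Let $V$ be the union of these neighborhoods. By
compactness, $O=K\setminus R^{-1}(L^{(j)}\setminus V)$ is an open
neighborhood of $z$. By induction each $z'\in O\cap K^{(j)}$ is
related to a point of $V$, so $\partial(z,z')\leq3\e$. Hence
$z\notin K^{(j+1)}$. \done{transfer}

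Apply this to restriction of types. We see that if a definable set
has finite $\e$-Morley rank, then $h_{6\e}$ is uniformly bounded
on its spaces of types over the models which contain its
parameters.

The next lemma is a metric form of Erimbetov's bound for the rank
of a fibration; compare \cite[Chapter 6]{TZ}.

\begin{lemma}\label{fibre}
Let $g:Z\to X$ be a continuous map between such spaces, with
$h_\gamma(X)\leq m$. Suppose that $h_\e(g^{-1}(U))\leq n$ for
every closed $U\subseteq X$ of diameter at most $\gamma$. Then
$h_\e(Z)\leq mn$.
\end{lemma}

Proof. Put $Z_j=g^{-1}(X^{(j)})$. If $z\in Z_j\setminus Z_{j+1}$,
then $g(z)$ has a closed neighborhood $U$ in $X^{(j)}$ of diameter
at most $\gamma$. The set $g^{-1}(U)$ is a closed neighborhood of
$z$ in $Z_j$, so $z\notin Z_j^{(n)}$ by locality. Thus
$Z_j^{(n)}\subseteq Z_{j+1}$, and monotonicity gives
$Z^{(mn)}\subseteq Z_m=\emptyset$. \done{fibre}

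Let $D$ be the set given in Theorem~\ref{rank}. Name a countable
dense subset of a separable model over which $D$ is defined.
Fact~\ref{categorical} remains true, and the spaces of global
types are unchanged. If $F\subseteq S_{xy}(\emptyset)$ is closed
and $b$ lies in a model $M$, write $F_M(b)$ for the space of types
$\tp(a/M)$ with $\tp(ab)\in F$.

\begin{definition}
An element $a$ is {\em ranked over} $b$ if for every $\e>0$ there
are $n<\omega$ and a closed neighborhood $F$ of $\tp(ab)$ such
that $h_\e(F_M(b'))\leq n$ for every model $M$ and every $b'\in M$
of the sort of $b$. When $b$ is empty we say that $a$ is {\em
ranked}.
\end{definition}

The bound is required for all $b'$, and not only for the
conjugates of $b$.

\begin{lemma}\label{closure}
\begin{enumerate}
\item Every element of $D$ is ranked.
\item If $a$ is ranked over $b$, it is ranked over $bc$.
\item If $a\in\acl(b)$, then $a$ is ranked over $b$.
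\item If $ea$ is ranked over $b$, so is $a$.
\item A countable tuple is ranked over $b$ if all its finite
initial segments are.
\item If $e$ is ranked over $b$ and $a$ is ranked over $eb$, then
$ea$ is ranked over $b$.
\item If $a$ is ranked over $bc$ and independent from $c$ over
$b$, then $a$ is ranked over $b$.
\end{enumerate}
\end{lemma}

Proof. Item 2) is immediate. For each other item we fix $\e$ and
find a bound at scale $6\e$.

1) Let $F$ be the condition $d(x,D)\leq\e$. Every type satisfying
it is within $\e$ of a type in $D$. Apply Lemma~\ref{transfer} to
the closed relation $\partial(z,w)\leq\e$.

3) For some $k$, the type $\tp(a/b)$ has no $k$ realizations at
pairwise distance at least $\e$. By compactness there is a closed
neighborhood $F$ of $\tp(ab)$ such that the same holds for every
$F(x,b')$. Then every point of $F_M(b')$ is within $\e$ of a fixed
finite set of types. Lemma~\ref{transfer} gives
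$h_{6\e}(F_M(b'))\leq1$.

4) Take $F$ and $n$ for $ea$ over $b$ at scale $\e$. The
projection of $F$ is a closed neighborhood of $\tp(ab)$. Apply
Lemma~\ref{transfer}, relating a type in the variable of $a$ to
its extensions in $F_M(b')$.

5) Choose $k$ with $2^{-k}\leq\e$. Take $F$ and $n$ for the first
$k$ coordinates, and regard $F$ as a condition on the whole tuple.
Apply Lemma~\ref{transfer}, relating a type to its restriction to
those coordinates.

6) Take $F$ and $n$ for $a$ over $eb$ at scale $\e$. By uniform
continuity there are a closed neighborhood $F'$ of $\tp(aeb)$ and
$\gamma$ with $0<\gamma\leq\e$ such that
$$F'(a',e',b')\ \mbox{ and }\ d(e',e'')\leq\gamma
\quad\Longrightarrow\quad F(a',e'',b').$$
Then take $G$ and $m$ for $e$ over $b$ at scale $\gamma$. We show
that the conjunction of $F'$ and $G$ works, with bound $mn$.

Fix $M$ and $b'\in M$. Let $Z$ be the space of types
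$\tp(e'a'/M)$ such that $F'(a',e',b')$ and $G(e',b')$ hold. Let
$g:Z\to G_M(b')$ be the restriction map, and let
$U\subseteq G_M(b')$ be closed, nonempty and of diameter at most
$\gamma$. Choose $e_0$ realizing a member of $U$, and a model $N$
containing $Me_0$. The map
$$\phi:\tp(a'/N)\longmapsto\tp(e_0a'/M)$$
is continuous and does not increase distances. Relate
$z\in g^{-1}(U)$ to $w\in F_N(e_0b')$ when
$\partial(z,\phi(w))\leq\e$. Each such $z$ has a realization
$e'a'$ with $d(e',e_0)\leq\gamma$. Then $\tp(a'/N)$ belongs to
$F_N(e_0b')$ and is related to $z$. Lemma~\ref{transfer} gives
$h_{6\e}(g^{-1}(U))\leq n$, and Lemma~\ref{fibre} gives
$h_{6\e}(Z)\leq mn$.

7) Take $F$ and $n$ for $a$ over $bc$ at scale $\e$, and let $O$
be the interior of $F$. Fix a model $N$ containing $b$. Given any
$a'\equiv_ba$, choose $c''$ independent from $Na'$ over $b$ with
$a'bc''\equiv abc$. Since $\tp(c''/Na')$ does not fork over the
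model $N$, the open condition $O(a',b,z)$ is satisfied in $N$. By
compactness there is a finite tuple $\bar c=(c_1,\dots,c_k)$ from
$N$ such that every realization of $\tp(a/b)$ satisfies one of the
conditions $O(x,b,c_i)$.

By compactness again, there are a closed neighborhood $F'$ of
$\tp(ab)$ and an open neighborhood $W$ of $\tp(b\bar c)$ such that
$$F'(x,y)\ \mbox{ and }\ W(y,\bar z)\quad\Longrightarrow\quad
O(x,y,z_i)\ \mbox{ for some } i\leq k.$$
Projections are open, so we may shrink $F'$ until it implies
$\exists\bar z\,W(y,\bar z)$.

Let $b'\in M$ with $F'_M(b')$ nonempty. As $W$ is open, there is
$\bar c'$ in $M$ with $W(b',\bar c')$. Then $F'_M(b')$ is
contained in the union of the spaces $F_M(b'c'_i)$. Let $L$ be
their topological disjoint union, with the pseudometric pulled
back from $S_x(M)$. We have $h_\e(L)\leq n$. Relating each type to
its copies in $L$, we get $h_{6\e}(F'_M(b'))\leq n$ from
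Lemma~\ref{transfer}. \done{closure}

\begin{lemma}\label{all}
Every element is ranked.
\end{lemma}

Proof. Numbers refer to the items of Lemma~\ref{closure}. By 2),
6) and 5), a countable tuple of ranked elements is ranked. Fix
$a$, and let $B$ be the set of ranked elements of $\acl(a)$. By
stability there is a countable tuple $e$ from $B$ such that $a$ is
independent from $B$ over $e$. Then $e$ is ranked and
$B\subseteq\acl(e)$. If $a\in\acl(e)$, we finish by 3), 6) and 4).
Suppose that $a\notin\acl(e)$.

Choose a separable model $M$ which contains $e$ and is independent
from $a$ over $e$. Then $a\notin M$. By Fact~\ref{categorical} the
prime model over $Ma$ contains some $x\in D\setminus M$. The type
$\tp(x/Ma)$ is isolated. If it did not fork over $M$, each of its
neighborhoods would be satisfied in $M$, and $x$ would be a limit
of points of $M$. So it forks over $M$. Let $m$ enumerate a
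countable dense subset of $M$. Then $mx$ depends on $a$ over $e$.

Let $f$ be the canonical base of $\stp(mx/a)$. Thus
$f\in\acl(a)$ and $f\notin\acl(e)$. Let
$\langle m_ix_i:i<\omega\rangle$ be a Morley sequence in this
strong type, and write $\bar m$ and $\bar x$ for its two
components. Then $f\in\dcl(\bar m\bar x)$. The $m_i$ are
independent over $a$, and each is independent from $a$ over $e$.
So $\bar m$ is independent from $a$, and hence from $f$, over $e$.

The tuple $\bar x$ is ranked by 1), so it is ranked over $e\bar m$
by 2). By 3), 6) and 4), $f$ is ranked over $e\bar m$. By 7) it is
ranked over $e$. Since $e$ is ranked, 6) and 4) show that $f$ is
ranked. But then $f\in B\subseteq\acl(e)$, a contradiction.
\done{all}

Proof of Theorem~\ref{rank}. Fix a variable $x$ and $\e>0$. By
Lemma~\ref{all} and compactness, $S_x(\emptyset)$ is covered by
the interiors of finitely many closed sets $F$, each with a finite
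bound for $h_\e(F_M)$ which does not depend on $M$. Let $n$ be the
largest of these bounds. By locality $h_\e(S_x(M))\leq n$ for
every model $M$, however saturated. So the sort of $x$ has finite
$\e$-Morley rank. \done{rank}

\end{document}
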